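# When to Commit to a Parallel Implementation: Tight Bounds for Response Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Serial Parallel Decision Problem (SPDP), tasks arrive online at a machine with $p$ processors. Each must be run either serially or by a parallel implementation that costs more work. For completion time, Sheffield and Westover [ITCS'25] showed that it helps to delay or revoke this choice. For mean response time, the only guarantee we know of is due to Kuszmaul and Westover [SPAA'24], and it needs processors that are faster by a constant factor.

We give tight bounds for response time.

1. At speed $1+\varepsilon$, the optimal competitive ratio for weighted mean response time is $\Theta(1/\varepsilon)$ for every $p\ge2$. The same holds without weights once $p\ge1/\varepsilon$.
2. In the massively parallel regime, the optimal unweighted ratio is $\Theta(1/\sqrt\varepsilon)$.
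3. At speed $1$, the optimal unweighted ratio is $\Theta(p\log P)$, where $P$ is the ratio of the largest to the smallest serial work.

Each upper bound is achieved by a deterministic scheduler that commits on arrival. Each lower bound holds for randomized schedulers that never commit. The first upper bound allows a task to offer any number of implementations, each an arbitrary DAG. In this generality we also obtain ratio $O(\varepsilon^{-3})$ for each weighted $\ell_k$ norm of response time, uniformly in $k$. Finally, we show that for completion time, randomized instantly-committing schedulers beat the optimal deterministic ratio of $2$.

## 1 Introduction

### 1.1 Background

A parallel implementation finishes one task sooner, but its extra work delays other tasks. Kuszmaul and Westover [KW24] introduced the **Serial Parallel Decision Problem** to study this choice online. There are three models of commitment.

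a) An **instantly-committing** scheduler fixes a task's implementation when the task arrives.

b) An **eventually-committing** scheduler fixes it when the task first runs.

c) A **never-committing** scheduler may restart a task with another implementation at any time.

Subsequent work has concentrated on **completion time**, the moment at which the last task finishes. Sheffield and Westover [SW25] proved that the optimal deterministic instantly-committing ratio is $2$. They also separated the three models in the **massively parallel regime**, where processors far outnumber tasks. Jeang and Podolskii [JP26] then found the other two ratios in that regime, namely $(1+\sqrt5)/2$ and $3/2$.

Completion time says little about a long-running system, since it allows an early task to wait until the very end. The usual measure for such a system is **response time**, the time from a task's arrival to its completion. Kuszmaul and Westover gave a scheduler that is $O(1)$-competitive for mean response time when its processors are a constant factor faster than the optimum's. One would like a **scalable** scheduler, which is competitive at speed $1+\varepsilon$ for arbitrarily small $\varepsilon$. This matters especially here: at speed $2$, a scheduler can simply ignore a factor $2$ of wasted work.

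### 1.2 This Work

Sheffield and Westover posed three questions about completion time. What is the optimal ratio in each commitment model? Does randomization help? Do results for the massively parallel regime transfer to the general SPDP? We answer all three for response time, up to constant factors, in the settings of Table 1.

| Setting | Speed | Lower bound | Upper bound |
|---|---|---|---|
| Weighted, any $p\ge2$ | $1+\varepsilon$ | $\Omega(1/\varepsilon)$ | $1+3/\varepsilon$ |
| Unweighted, $p\ge1/\varepsilon$ | $1+\varepsilon$ | $\Omega(1/\varepsilon)$ | $1+3/\varepsilon$ |
| Unweighted, any $p\ge2$ | $1$ | $\Omega(p\log P)$ | $O(p\log P)$ |
| Unweighted, massively parallel | $1+\varepsilon$ | $\Omega(1/\sqrt\varepsilon)$ | $1+1/\sqrt\varepsilon$ |

*Table 1: Mean response time. The lower bounds are for randomized never-committing schedulers. The upper bounds are for deterministic instantly-committing schedulers.*

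Thus delay, cancellation and randomization together gain only a constant factor. The number of processors, on the other hand, changes the exponent of $\varepsilon$.

The bound $1+3/\varepsilon$ (Theorem 3.2) is not limited to a binary choice. A task may offer any finite set of parallel programs, of which the scheduler knows only the work and the span. The scheduler does not need to know $\varepsilon$.

We prove three further results.

- For every monotone symmetric norm of response time, a massively parallel scheduler can be converted into one for any $p$. The conversion costs a factor $1+\varepsilon$ in speed and $O(\varepsilon^{-2})$ in ratio (Theorem 6.2). By Table 1, a polynomial loss is unavoidable.
- For each weighted $\ell_k$ norm there is a scalable instantly-committing scheduler whose ratio does not grow with $k$ (Theorem 7.2).
- For completion time there is a $1.99$-competitive randomized instantly-committing scheduler for every $p$ (Theorem A.2). In this model, the original randomization question therefore has a positive answer.

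The main idea behind the $1/\sqrt\varepsilon$ and $\ell_k$ bounds is to treat a greedy scheduler's two kinds of mistake separately. Choosing less work than the optimum never increases the scheduler's excess backlog. When it chooses more work, the greedy rule bounds the increase in terms of the span that the optimum accepted. This controls the backlog without reference to the scheduler's own spans, which are then bounded in a second step.

### 1.3 Related Work

Speed augmentation is due to Kalyanasundaram and Pruhs [KP00]. For DAG tasks with a single implementation, non-clairvoyant scalable schedulers are known with ratio $O(\varepsilon^{-3})$ [ALLM16] and $O(\varepsilon^{-2})$ [GGKS19]. For tasks with speedup curves, the non-clairvoyant $\ell_k$ scheduler of [EIM11] has a ratio exponential in $k$.

On unrelated machines, assigning each task by marginal cost is scalable [CGKM09]. Its ratio is $O(1/\varepsilon)$ for weighted response time and $O(k/\varepsilon^{2+1/k})$ for $\ell_k$ norms, and immediate assignment forces a factor $\Omega(k)$ [AGK12]. Section 3 adapts this greedy rule and its style of potential function. Section 7 avoids the factor $k$ by using the fact that implementations are ordered by work.

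The massively parallel problem is essentially response time with rejection penalties. Bansal, Blum, Chawla and Dhamdhere [BBCD03] introduced that problem, and Chan, Lam and Lee [CLL11] gave a scalable algorithm. Section 5 determines its optimal dependence on $\varepsilon$ in the unweighted case. There we use the potential of Bansal, Chan and Pruhs [BCP09] and adapt a lower-bound idea from [BBCD03].

Our arguments with geometric size classes in Section 4 follow Leonardi and Raz [LR97]. Lemma 6.1 uses the busy-window technique of real-time scheduling [Bak03]. The truncated sizes in Section 7 come from the analysis of shortest-elapsed-time scheduling [BP10].

### 1.4 Open Questions

**Question 1.1.** What is the optimal unweighted ratio when $p\ll1/\varepsilon$?

Our bounds are $\Omega(p\log(1+\frac1{\varepsilon p}))$ and $O(1/\varepsilon)$.

**Question 1.2.** Can every $\ell_k$ norm be handled with ratio $O(1/\varepsilon)$?

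**Question 1.3.** What are the optimal randomized ratios for completion time?

We do not claim that $1.99$ is optimal, and we leave the other two commitment models open.

## 2 Preliminaries

### 2.1 Tasks with Many Implementations

A **Task Arrival Process (TAP)** is a finite sequence of tasks $\tau_j$. Each has an arrival time $t_j\ge0$, a weight $w_j>0$, and a finite **menu** of implementations. An implementation is one of two kinds.

- A **perfectly parallel** implementation is an amount of work that any number of processors can share.
- A **DAG** consists of finitely many sequential pieces. A piece can run, on one processor at a time, once its predecessors are finished.

Preemption and migration are free. The **size** $x>0$ of an implementation is its total work divided by $p$. Its **span** $c$ is the largest total work on a path of the DAG, or $0$ if it is perfectly parallel. On arrival, the scheduler learns the task's weight and the size and span of each implementation. Afterwards it needs to see only which pieces are ready.

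Let $F_j$ be the response time of $\tau_j$. Unless stated otherwise, the cost of a schedule is $\sum_jw_jF_j$, and **unweighted** means that every $w_j=1$. A scheduler is **$\alpha$-competitive at speed $v$** if, on every fixed TAP, its expected cost with speed-$v$ processors is at most $\alpha$ times the optimal offline cost at speed $1$. Unless stated otherwise, $0<\varepsilon\le1$.

### 2.2 Connection to the SPDP

In the SPDP, each menu contains a single sequential piece of work $\sigma_j$ and a perfectly parallel implementation of work $\pi_j\ge\sigma_j$.

Following [SW25], we model the massively parallel regime by the **One-Fast-Many-Slow Decision Problem (OFMS)**. Here a task takes time $\pi_j$ on a single shared fast machine, or time $\sigma_j\in(0,\infty]$ on a slow machine of its own.

### 2.3 Notation

Fix an optimal schedule $\mathsf{opt}$, which we may assume runs one implementation per task. Stars mark its quantities. We write $\mathrm{OPT}$ for its cost and $\mathrm{ALG}$ for the online cost. A task is **alive** from its arrival to its completion, and $q_j$ denotes its remaining size. Simultaneous arrivals are handled one at a time. Clearly

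$$x_j^*\le F_j^*\qquad\text{and}\qquad c_j^*\le F_j^*. \tag{1}$$

A task is **satisfied** when it is running a DAG and every ready piece has a processor. To **run tasks in a given order** is to give each in turn as many of the remaining processors as it can use. We will need two facts.

- **(S1)** At speed $v$, a task is satisfied for total time at most $c_j/v$. Indeed, while it is satisfied its longest remaining path shrinks at rate $v$.
- **(S2)** If tasks are run in order and a listed alive task is not satisfied, then all processors are working on it or on tasks before it.

## 3 A $(1+3/\varepsilon)$-Competitive Instantly-Committing Scheduler

Our first scheduler, $\mathsf{ins}$, charges an implementation for its size, its span, and the waiting it causes.

**Scheduler 3.1.** When a task of weight $w$ arrives, let
$$M(x)=\sum_{j}\min(w_jx,\;wq_j),$$
where the sum is over the tasks already alive.

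- Commit to an implementation minimizing $w(x+c)+M(x)$.
- Sort all alive tasks by increasing $q_j/w_j$, and run them in this order until the next arrival.

**Theorem 3.2.** *For arbitrary menus and every $p$, $\mathsf{ins}$ is $(1+3/\varepsilon)$-competitive at speed $1+\varepsilon$.*

*Proof.* Let $A$ and $A^*$ be the sets of tasks alive for $\mathsf{ins}$ and $\mathsf{opt}$, with total weights $W$ and $W^*$. Let $W_{\rm sat}$ be the weight of the tasks that $\mathsf{ins}$ is satisfying. Write $\preceq$ for the current order, and define $\Phi=\Phi_1-\Phi_2$ by
$$\Phi_1=\sum_{j\in A}w_j\sum_{i\in A,\ i\preceq j}q_i,\qquad \Phi_2=\sum_{j\in A}\sum_{i\in A^*}\min(w_jq_i^*,\;w_iq_j).$$
Then $\Phi$ is zero initially and after both schedules finish. We bound its changes.

**Running.** By (S2), the inner sum of $\Phi_1$ falls at rate $1+\varepsilon$ for every unsatisfied $j$. A term of $\Phi_2$ falls at rate at most $w_j|\dot q_i^*|+w_i|\dot q_j|$, so $\Phi_2$ falls at rate at most $W+(1+\varepsilon)W^*$. Hence, almost everywhere,
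$$\dot\Phi\le-\varepsilon W+(1+\varepsilon)(W_{\rm sat}+W^*).$$
By (S1), the total change from running is at most
$$-\varepsilon\,\mathrm{ALG}+\sum_jw_jc_j+(1+\varepsilon)\mathrm{OPT}. \tag{2}$$

**Completions.** A completion leaves $\Phi_2$ unchanged and does not increase $\Phi_1$.

**Arrivals.** A pair of distinct tasks contributes either $w_jq_i$ or $w_iq_j$ to $\Phi_1$. After sorting, it contributes the smaller of the two. So an arrival raises $\Phi_1$ by at most $wx+M(x)$. It raises $\Phi_2$ by at least $M(x^*)$. By the choice of implementation and (1), the jump in $\Phi$ is at most
$$wx+M(x)-M(x^*)\le w(x^*+c^*)-wc\le2wF^*-wc. \tag{3}$$

Summing (3) over all tasks and adding (2) gives $0\le-\varepsilon\,\mathrm{ALG}+(3+\varepsilon)\mathrm{OPT}$. ∎

## 4 A Matching Lower Bound for Never-Committing Schedulers

We now show that $\mathsf{ins}$ is optimal up to a constant factor, already for the menus of the SPDP.

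**Theorem 4.1.** *For $p\ge2$, every randomized never-committing SPDP scheduler has competitive ratio*

*a) $\Omega(1/\varepsilon)$ at speed $1+\varepsilon$, with weights;*

*b) $\Omega\big(p\log(1+\frac1{\varepsilon p})\big)$ at speed $1+\varepsilon$, without weights;*

*c) $\Omega(p\log P)$ at speed $1$, without weights, on TAPs with $\max\sigma_j/\min\sigma_j\le P$, for any $P\ge2$.*

Suppose that the serial and parallel implementations of $\tau_j$ have received total work $A_j$ and $B_j$, including any cancelled work. Define the task's **deficit** by
$$\rho_j=\max\big(0,\min(\sigma_j-A_j,\ \pi_j-B_j)\big).$$
A task with positive deficit is unfinished. Also $\rho_j\le\sigma_j$, and one unit of work lowers $\rho_j$ by at most one.

Let $m=\lfloor p/2\rfloor$, so that $p/3\le m\le p/2$. A **gadget** begins at time $0$ with $m$ tasks having $(\sigma,\pi)=(1,3/2)$. A fair coin determines the rest.

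- **Heads.** Nothing else arrives. The gadget ends at time $3m/(2p)\in[1/2,3/4]$.
- **Tails.** At time $1/8$, another $p-m$ tasks arrive with $\sigma=\pi=7/8$. The gadget ends at time $1$.

An offline schedule can finish every task by the end of the gadget. It parallelizes everything on heads and serializes everything on tails.

**Lemma 4.2.** *For any online scheduler at speed $1$, the expected total deficit of a gadget's tasks at its end is at least $\gamma p$, where $\gamma=1/720$.*

*Proof.* Fix the scheduler's random choices. Let $a_j$ and $b_j$ be the serial and parallel work done on the $j$-th initial task before time $1/8$. These do not depend on the coin, and their sums satisfy $a+b\le p/8$. In either outcome, let $e_j$ be the work this task receives during the rest of the gadget. Let $\Lambda_{\rm H}$ and $\Lambda_{\rm T}$ be the final total deficits in the two outcomes.

**Case 1: Heads.** No serial implementation receives more than $3/4$ work, so
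$$\rho_j\ge\min\big(\tfrac14,(\tfrac32-b_j-e_j)^+\big)\ge\tfrac16(\tfrac32-b_j-e_j).$$
Since $\sum_je_j\le3m/2-p/8$, we get $\Lambda_{\rm H}\ge(p/8-b)/6\ge a/6$.

**Case 2: Tails.** We claim that each initial task satisfies
$$\rho_j+\tfrac15(e_j-\tfrac78)\ge\tfrac18-a_j-\tfrac15b_j. \tag{4}$$
If the serial term attains the minimum defining $\rho_j$, then
$$\rho_j\ge1-a_j-\min(e_j,\tfrac78)=\tfrac18-a_j+(\tfrac78-e_j)^+,$$
which gives (4). Otherwise $\rho_j\ge\rho_j/5\ge(\frac32-b_j-e_j)/5$, which also gives (4).

The later tasks receive at most $7p/8-\sum_je_j$ work. Their total deficit is therefore at least $\sum_j(e_j-7/8)$. Being nonnegative, it is also at least one fifth of this sum. Adding (4) over $j$ gives
$$\Lambda_{\rm T}\ge m/8-a-b/5\ge p/24-p/40-a=p/60-a.$$

Hence $\Lambda_{\rm H}+\Lambda_{\rm T}\ge\Lambda_{\rm H}+\Lambda_{\rm T}/6\ge p/360$. ∎

*Proof of Theorem 4.1.* We allow $\varepsilon=0$ in this proof. We may assume $\varepsilon\le\gamma/16$, since otherwise a single task gives the required constant bound.

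Set $\beta=1+4/\gamma$. Choose an integer $L\ge1$, a number $\eta\in(0,1]$, and $H\ge2$ with $\varepsilon(2+H)\le\gamma/4$. Present independent gadgets back to back, with times and work scaled by $\beta^{L-1},\dots,\beta,1$. Starting at the time $T$ when the last one ends, present a **stream** of $\lceil pH/\eta\rceil$ tasks with $\sigma=\pi=w=\eta$, one every $\eta/p$ time units. Gadget tasks have weight $1$.

Offline, each gadget can be finished by its end and each stream task before the next arrives. So in every outcome
$$\mathrm{OPT}\le2p\beta^{L-1}+\eta(H+1). \tag{5}$$

Fix $u\in[0,H]$. Let $\Lambda_\ell$ be the total deficit at time $T+u$ of the arrived stream tasks and the gadgets of scale at most $\beta^\ell$.

First divide all the scheduler's work by $1+\varepsilon$, which gives an online allocation at speed $1$. By Lemma 4.2, gadget $\ell$ ends with expected deficit at least $\gamma p\beta^\ell$. The later gadgets last at most $\beta^\ell/(\beta-1)=\gamma\beta^\ell/4$ time. The stream supplies at least as much work as can be done after time $T$. So this allocation has $\mathbb E\Lambda_\ell\ge\frac34\gamma p\beta^\ell$.

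Restoring the true speed lowers $\Lambda_\ell$ by at most $\varepsilon p(2\beta^\ell+H)\le\gamma p\beta^\ell/4$. Thus, for the actual scheduler,
$$\mathbb E\Lambda_\ell\ge\gamma p\beta^\ell/2.$$

Each unfinished task contributes at most twice its weight to $\sum_\ell\Lambda_\ell/\beta^\ell$. The expected alive weight at time $T+u$ is therefore at least $\gamma pL/4$. Integrating over $u$ gives
$$\mathbb E\,\mathrm{ALG}\ge\gamma pLH/4. \tag{6}$$
So on some outcome of the coins, the scheduler's ratio is at least the right side of (6) divided by the right side of (5). It remains to choose parameters.

- For a), take $H=\gamma/(8\varepsilon)$, $L=1$ and $\eta=1/(H+1)$. The ratio is $\Omega(H)$.
- For b), take the same $H$ and $\eta=1$. If $H\le p$, then $L=1$ gives $\Omega(H)$. Otherwise $L=1+\lfloor\log_\beta(H/p)\rfloor$ gives $\Omega(pL)$.
- For c), take $\eta=1$, $L=1+\lfloor\log_\beta(7P/8)\rfloor$ and $H=p\beta^L$. The ratio is $\Omega(pL)$. ∎

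Part c) is matched by a scheduler that never uses a parallel implementation.

**Proposition 4.3.** *The unweighted SPDP has an $O(p\log P)$-competitive instantly-committing scheduler at speed $1$.*

*Proof.* Serialize every task. Put $\tau_j$ in class $i$ if $2^{i-1}<\sigma_j\le2^i$, so that there are $K=O(\log P)$ nonempty classes. Run tasks in order of class, and within a class in order of arrival. Each class then has at most $p$ started but unfinished tasks.

Let $R_i$ be the scheduler's remaining work in classes at most $i$. Let $R_i^*$ be the sum of $\sigma_j$ over the tasks in those classes that are alive for $\mathsf{opt}$. Whenever fewer than $p$ such tasks are alive for the scheduler, $R_i\le p2^i$. At all other times it works on them at rate $p$. Since $\mathsf{opt}$ spends at least $\sigma_j$ on each task it finishes, $R_i\le p2^i+R_i^*$ always.

The numbers $N$ and $N^*$ of alive tasks therefore satisfy
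$$N\le pK+\sum_iR_i/2^{i-1}\le3pK+4N^*.$$
The times with $N\ge p$ have measure at most $\sum_j\sigma_j/p\le\mathrm{OPT}$, so they contribute at most $(3pK+4)\mathrm{OPT}$ to $\int N\,dt$. At other times every alive task is running, so those times contribute at most $\sum_j\sigma_j\le p\,\mathrm{OPT}$. ∎

## 5 A $(1+1/\sqrt\varepsilon)$-Competitive Scheduler in the Massively Parallel Regime

The gadget of Section 4 needs enough serial tasks to fill the machine. In this section we show that the unweighted OFMS is polynomially easier. We begin with the lower bound.

**Proposition 5.1.** *Every randomized never-committing OFMS scheduler has unweighted competitive ratio $\Omega(1/\sqrt\varepsilon)$ at speed $1+\varepsilon$.*

*Proof.* Assume $\varepsilon\le1/16$. Put $R=\lfloor1/\sqrt\varepsilon\rfloor$, $T=R^3$ and $H=T/(8\varepsilon)$. A *small* task has $(\sigma,\pi)=(R^2,1)$ and a *large* task has $(\sigma,\pi)=(\infty,R^2)$.

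In TAP $\mathcal T_1$, there are $R$ large tasks at time $0$ and one small task at each time $0,\dots,T-1$. Running everything on the fast machine, small tasks first, costs at most $3RT$.

TAP $\mathcal T_2$ adds $\lceil H/R^2\rceil$ large tasks at times $T,T+R^2,\dots$. Sending all small tasks to slow machines costs at most $R^2T+RT+H+R^2\le25H$.

Let $z$ be the fast work that the scheduler spends on small tasks before time $T$. It has the same distribution on both TAPs.

**Case 1: $z\le T/2$.** At least $T/2-R^2\ge T/4$ small tasks arrive by time $T-R^2$ and are not finished on the fast machine by time $T$. Each has response time at least $R^2/2$. So the cost on $\mathcal T_1$ is at least $R^2T/8$.

**Case 2: $z>T/2$.** On $\mathcal T_2$, the remaining large work throughout $[T,T+H]$ is at least $T/2-\varepsilon(T+H)\ge T/4$. At least $R/4$ tasks are alive during this interval, so the cost is at least $RH/4$.

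One of the cases has probability at least $1/2$, so the ratio is at least $R/200$. ∎

The matching scheduler is reluctant to use the fast machine. Let $n(s)$ be the number of tasks on that machine with remaining work greater than $s$.

**Scheduler 5.2.** When a task $(\sigma,\pi)$ arrives:

- Put it on the fast machine if $\int_0^\pi(n(s)+1)\,ds\le\sqrt\varepsilon\,\sigma$.
- Otherwise start it on a slow machine.

The fast machine always runs a task with the least remaining work.

**Theorem 5.3.** *Scheduler 5.2 is $(1+1/\sqrt\varepsilon)$-competitive for the unweighted OFMS at speed $1+\varepsilon$.*

*Proof.* We may assume that $\mathsf{opt}$ starts slow tasks on arrival and also runs least remaining work first on the fast machine, since that rule is optimal on one machine [Sch68]. Let $K$ and $K^*$ be the total response times of the two schedules' fast tasks. Let $S$ and $S^*$ be the sums of $\sigma_j$ over their slow tasks. We will show
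$$K\le K^*+S^*/\sqrt\varepsilon\qquad\text{and}\qquad S\le S^*+K^*/\sqrt\varepsilon. \tag{7}$$
Adding these proves the theorem.

Let $h(i)=i(i+1)/2$ for $i\ge0$ and $h(i)=0$ for $i<0$, so that $h(i)-h(i-1)=i^+$. Define
$$\Phi=\int_0^\infty h\big(n(s)-n^*(s)\big)\,ds.$$
Completions do not change $\Phi$. Write $N=n(0)$ and $N^*=n^*(0)$.

**Claim 5.3.1.** *At all but finitely many times, $\dot\Phi\le-\varepsilon(N-N^*)^+$.*

*Proof.* Let $q$ and $q^*$ be the remaining work of the two running tasks. We ignore arrivals, completions, and the finitely many times when either value equals the remaining work of a task in the other schedule. The online machine, if busy, lowers $\Phi$ at rate $(1+\varepsilon)(N-n^*(q))^+$. The offline machine, if busy, raises it at rate $(n(q^*)-N^*+1)^+$.

The claim is immediate if either machine is empty. If $q<q^*$, then $n^*(q)=N^*$ and $n(q^*)\le N-1$, so $\dot\Phi\le-\varepsilon(N-N^*)^+$. If $q>q^*$, then $n^*(q)\le N^*-1$ and $n(q^*)=N$, so $\dot\Phi\le-\varepsilon(N-N^*+1)^+$. ∎

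Let $I$ be the set of tasks that only the online scheduler puts on the fast machine, and $J$ the set that only $\mathsf{opt}$ puts there. Write $\sigma_I$ and $\sigma_J$ for their total slow times. Other arrivals leave $\Phi$ unchanged. An arrival in $I$ raises $\Phi$ by
$$\int_0^\pi(n-n^*+1)^+\le\int_0^\pi(n+1)\le\sqrt\varepsilon\,\sigma.$$
An arrival in $J$ lowers $\Phi$ by $\int_0^\pi(n-n^*)^+$. Let $\Delta$ be the sum of these decreases. As $\Phi$ starts and ends at zero,
$$\varepsilon\int(N-N^*)^+dt+\Delta\le\sqrt\varepsilon\,\sigma_I. \tag{8}$$
Since $\Delta\ge0$ and $\sigma_I\le S^*$, this gives the first half of (7).

For the second half, each task in $J$ satisfies
$$\sqrt\varepsilon\,\sigma<\int_0^\pi(n+1)\le\int_0^\pi(n-n^*)^++\int_0^\pi(n^*+1).$$
The last integral is the jump of $\int h(n^*)\,ds$. Between arrivals this quantity falls at rate $N^*$, so all its jumps sum to $K^*$. Hence
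$$\sqrt\varepsilon\,\sigma_J\le\Delta+K^*\le\sqrt\varepsilon\,\sigma_I+K^*$$
by (8). Substituting into $S=S^*-\sigma_I+\sigma_J$ finishes the proof. ∎

## 6 From One Fast Machine to Any Number of Processors

The next lemma lets $p$ processors imitate a single fast machine. Its guarantee holds task by task, so it applies to any monotone norm.

**Lemma 6.1.** *Suppose that each task is assigned an implementation and a number $f_j$, both revealed by time $t_j+f_j$. Suppose that one machine of speed $v\ge1$ could give every $\tau_j$ its $x_j$ units of work within $[t_j,t_j+f_j]$. Then an online scheduler with $p$ processors of speed $(1+\varepsilon)v$ can run these implementations, without cancelling, so that*
$$F_j\le5f_j/\varepsilon+20c_j/\varepsilon^2\qquad\text{for every }j.$$

*Proof.* Put $\delta=\varepsilon/4$ and $\ell_j=f_j+c_j/\delta$. Task $\tau_j$ becomes *eligible* at time $e_j=t_j+f_j$ and has *deadline* $d_j=t_j+(1+1/\delta)\ell_j$. Run the eligible tasks in order of deadline, breaking ties by index. It suffices to show that all deadlines are met.

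Suppose that $\tau_i$ misses its deadline $d$. Delete all tasks of lower priority, which does not affect the others. For real $t\le d$, let $U(t)$ be the amount of time in $[t,d]$ at which some processor is idle, counting negative times as idle. By (S2), every eligible unfinished task is satisfied at such times. So (S1) gives $U(e_i)\le c_i\le\delta(d-e_i)$.

Let $r\le e_i$ be the least $t$ with $U(t)\le\delta(d-t)$. It exists because $U$ is continuous and $U(t)/(d-t)\to1$ as $t\to-\infty$. Put $T=d-r>0$.

Consider a task $\tau_j$ that runs during $(r,d)$. If $e_j<r$, then by minimality of $r$,
$$\delta(r-e_j)<U(e_j)-U(r)\le c_j.$$
So $t_j\ge r-\ell_j$, and this also holds when $e_j\ge r$. It follows that $d\ge d_j\ge r+\ell_j/\delta$, and hence $\ell_j\le\delta T$. Thus $[t_j,t_j+f_j]\subseteq[r-\delta T,d]$.

By hypothesis, these tasks have total size at most $v(1+\delta)T$. But the size processed during $[r,d]$ is at least $(1+4\delta)v(1-\delta)T>v(1+\delta)T$, a contradiction. ∎

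**Theorem 6.2.** *Let the cost be any monotone symmetric norm of the response times, regarded as a finitely supported sequence. An OFMS scheduler that is $\alpha$-competitive at speed $v\in[1,2]$ yields, for every $p$, an SPDP scheduler that is $180\alpha/\varepsilon^2$-competitive at speed $(1+\varepsilon)v$. The new scheduler never cancels, and it is instantly-committing if the original is.*

*Proof.* Replace each SPDP task $(\sigma,\pi)$ by two OFMS tasks: a *base* $(\infty,\sigma/p)$ and a *surplus* $(\sigma,(\pi-\sigma)/p)$. If $\pi=\sigma$, omit the surplus and parallelize the task.

From $\mathsf{opt}$ we obtain an OFMS schedule as follows. Send a surplus to a slow machine exactly when $\mathsf{opt}$ serializes its task, and let the fast machine prioritize by completion time in $\mathsf{opt}$. The fast work of each task is then $x_j^*$, so both its parts finish no later than it does in $\mathsf{opt}$. The OFMS optimum is therefore at most $2\,\mathrm{OPT}$.

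Simulate the given scheduler, and let $f_j$ be the larger response time of the two parts of $\tau_j$. The expected norm of $(f_j)$ is at most twice the expected simulated cost, and so at most $4\alpha\,\mathrm{OPT}$.

Serialize $\tau_j$ exactly when its surplus finishes on a slow machine. Then $c_j\le2f_j$, and the simulated fast machine gives $\tau_j$ at least $x_j$ work in $[t_j,t_j+f_j]$. Lemma 6.1 gives $F_j\le45f_j/\varepsilon^2$. ∎

## 7 An Instantly-Committing Scheduler for Each $\ell_k$ Norm

Fix a real $k\ge1$. The cost is now $\|F\|_k=(\sum_jw_jF_j^k)^{1/k}$, and menus are again arbitrary. Put $\delta=\varepsilon/7$.

A **queue** of speed $v$ with inputs $a_j$ is a function $V(t)$ that starts at zero, jumps by $a_j$ at time $t_j$, and falls at rate $v$ while positive. Two properties follow directly.

- **(Q1)** $V$ lies below every nonnegative function that has the same jumps and falls at rate at most $v$.
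- **(Q2)** The jumps of $V^{k+1}/(k+1)$ sum to $v\int V^k\,dt$.

We use one queue for each **scale** $s\in\{2^i:i\in\mathbb Z\}$. For a family of functions $V=(V_s)$, define the norm
$$\|V\|=\Big(\sum_s\frac1s\int|V_s(t)|^k\,dt\Big)^{1/k}.$$

**Scheduler 7.1.** Let $V_s$ be the queue of speed $1+2\delta$ with inputs $\min(x_j,w_js)$.

- When a task of weight $w$ arrives, commit to an implementation minimizing $wc^k+M(x)$, where
$$M(x)=\sum_s\frac1s\int_0^{\min(x,ws)}(V_s+u)^k\,du.$$
- Let the **class** of $\tau_j$ be the least scale $s$ with $x_j\le w_js$. Simulate one machine of speed $1+3\delta$ on the sizes $x_j$, giving priority to smaller classes. Let $f_j$ be the simulated response time.
- Run the tasks using Lemma 6.1, with $\delta$ in place of $\varepsilon$.

The sum defining $M$ converges at both ends, because $V_s\le\min(s\sum_jw_j,\sum_jx_j)$. The speed used is $(1+\delta)(1+3\delta)\le1+\varepsilon$.

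**Theorem 7.2.** *For arbitrary menus and every $p$, Scheduler 7.1 is $O(\varepsilon^{-2-1/k})$-competitive at speed $1+\varepsilon$. The implied constant is absolute.*

Let $V_s^*$ be the queue of speed $1+\delta$ with inputs $a_{js}^*=\min(x_j^*,w_js)$. We first relate these queues to the optimal cost.

**Lemma 7.3.** $\|V^*\|\le7\delta^{-1/k}\,\mathrm{OPT}$.

*Proof.* We begin by showing that a queue $Y$ with inputs $a_j\le\theta x_j^*$ and speed $\mu\ge\theta$ satisfies
$$\int Y^k\,dt\le\frac{\theta^k}{\mu}\sum_ja_j(F_j^*)^k. \tag{9}$$

Suppose first that $\theta=\mu=1$. Let $b_j(t)=\min(a_j,q_j^*(t))$ for tasks alive in $\mathsf{opt}$. By (Q1), $Y\le\sum_jb_j$. Order these tasks by their completion times $C_j^*$. The partial sum of the $b_i$ through $j$ is at most $C_j^*-t$, so
$$Y(t)^k\le\sum_jk\,b_j(t)\,(C_j^*-t)^{k-1}.$$
Integrating gives (9) in this case. Rescaling $Y$ gives the case $\mu=\theta$. By (Q1) and (Q2), $\mu\int Y^k\,dt$ is nonincreasing in $\mu$, which gives the general case.

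Now put the pair $(j,s)$ in *level* $0$ if $a_{js}^*/x_j^*>\delta/4$, and in level $i\ge1$ if this ratio lies in $(\delta4^{-i-1},\delta4^{-i}]$. Let $Y_s^i$ be the queue whose inputs are the $a_{js}^*$ of level $i$. Give it speed $1$ if $i=0$ and speed $\delta2^{-i}$ otherwise. These speeds sum to $1+\delta$, so $V_s^*\le\sum_iY_s^i$ by (Q1).

For fixed $j$, the sum of $a_{js}^*/s$ over level $0$ is at most $(\log_2(1/\delta)+5)w_j\le5w_j/\delta$. Over any other level it is $2w_j$. So (9) gives
$$\|Y^0\|^k\le(5/\delta)\,\mathrm{OPT}^k,\qquad \|Y^i\|^k\le\frac{2(\delta4^{-i})^k}{\delta2^{-i}}\mathrm{OPT}^k\le2\cdot2^{-ik}\,\mathrm{OPT}^k\quad(i\ge1).$$
The triangle inequality completes the proof. ∎

*Proof of Theorem 7.2.* We bound the queues, then the spans, and then the simulated response times.

**Claim 7.2.1.** $\|V\|\le8\delta^{-1/k}\,\mathrm{OPT}$.

*Proof.* Let $D_s=(V_s-V_s^*)^+$ and $\Phi=\sum_sD_s^{k+1}/((k+1)s)$. Between arrivals, $D_s$ does not increase, and it falls at rate at least $\delta$ while positive.

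An arrival with $x\le x^*$ increases no $D_s$. For an arrival with $x>x^*$, let $a_s\ge a_s^*$ be its inputs to the two queues of scale $s$. Since $D_s\le V_s$, the jump in $\Phi$ is at most
$$\sum_s\frac1s\int_0^{a_s-a_s^*}(D_s+u)^k\,du\le M(x)-M(x^*)\le w(c^*)^k.$$
The last step uses the scheduler's choice. As $\Phi$ starts and ends at zero, (1) gives $\delta\|D\|^k\le\mathrm{OPT}^k$. Now use $V_s\le V_s^*+D_s$ and Lemma 7.3. ∎

**Claim 7.2.2.** $\|c\|_k\le46\,\delta^{-1/k}\,\mathrm{OPT}$.

*Proof.* Each choice satisfies $wc^k\le w(c^*)^k+M(x^*)$. Let $Z_s=V_s+V_s^*$. At each arrival, $\sum_sZ_s^{k+1}/((k+1)s)$ jumps by at least $M(x^*)$. Each $Z_s$ falls at rate at most $2+3\delta\le3$, so these jumps sum to at most $3\|Z\|^k$. Hence $\|c\|_k^k\le\mathrm{OPT}^k+3\|Z\|^k$. Finally, $\|Z\|\le15\delta^{-1/k}\mathrm{OPT}$. ∎

**Claim 7.2.3.** $\|f\|_k\le8\|V\|/\delta$.

*Proof.* Fix $s$ and a maximal interval $[r,r+L]$ during which the simulated machine has work of class at most $s$. This work arrives within the interval and enters $V_s$ untruncated. The simulated machine is faster than $V_s$ by $\delta$, so $V_s(r+u)\ge\delta u$ for $0\le u\le L$. Thus
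$$\int_r^{r+L}V_s^k\,dt\ge\delta^kL^{k+1}/(k+1).$$

The class-$s$ tasks of the interval have total size at most $(1+3\delta)L\le2L$. Each has $f_j\le L$ and $w_j<2x_j/s$. They therefore contribute at most $4L^{k+1}/s$ to $\|f\|_k^k$. Summing over intervals and scales gives $\|f\|_k^k\le4(k+1)\delta^{-k}\|V\|^k$, and $(4(k+1))^{1/k}\le8$. ∎

By Lemma 6.1 and the three claims,
$$\|F\|_k\le5\|f\|_k/\delta+20\|c\|_k/\delta^2=O(\delta^{-2-1/k})\,\mathrm{OPT}.\qquad∎$$

## References

[AGK12] S. Anand, N. Garg, A. Kumar. Resource augmentation for weighted flow-time explained by dual fitting. SODA 2012.

[ALLM16] K. Agrawal, J. Li, K. Lu, B. Moseley. Scheduling parallel DAG jobs online to minimize average flow time. SODA 2016.

[Bak03] T. P. Baker. Multiprocessor EDF and deadline monotonic schedulability analysis. RTSS 2003.

[BBCD03] N. Bansal, A. Blum, S. Chawla, K. Dhamdhere. Scheduling for flow-time with admission control. ESA 2003.

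[BCP09] N. Bansal, H.-L. Chan, K. Pruhs. Speed scaling with an arbitrary power function. SODA 2009.

[BP10] N. Bansal, K. Pruhs. Server scheduling to balance priorities, fairness, and average quality of service. SIAM J. Comput., 2010.

[CGKM09] J. Chadha, N. Garg, A. Kumar, V. N. Muralidhara. A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation. STOC 2009.

[CK06] M. Chrobak, C. Kenyon-Mathieu. Competitiveness via doubling. SIGACT News, 2006.

[CLL11] S.-H. Chan, T.-W. Lam, L.-K. Lee. Scheduling for weighted flow time and energy with rejection penalty. STACS 2011.

[EIM11] J. Edmonds, S. Im, B. Moseley. Online scalable scheduling for the $\ell_k$-norms of flow time without conservation of work. SODA 2011.

[GGKS19] N. Garg, A. Gupta, A. Kumar, S. Singla. Non-clairvoyant precedence constrained scheduling. ICALP 2019.

[JP26] J. Jeang, V. Podolskii. Tight bounds for online scheduling in the one-fast-many-slow machines setting. arXiv:2602.22108, 2026.

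[KP00] B. Kalyanasundaram, K. Pruhs. Speed is as powerful as clairvoyance. J. ACM, 2000.

[KW24] W. Kuszmaul, A. Westover. Scheduling jobs with work-inefficient parallel solutions. SPAA 2024.

[LR97] S. Leonardi, D. Raz. Approximating total flow time on parallel machines. STOC 1997.

[Sch68] L. Schrage. A proof of the optimality of the shortest remaining processing time discipline. Operations Research, 1968.

[SW25] N. S. Sheffield, A. Westover. When to give up on a parallel implementation. ITCS 2025. arXiv:2408.16092.

## A A $1.99$-Competitive Randomized Scheduler for Completion Time

For completion time, deterministic instantly-committing schedulers have ratio at least $2-o(1)$ as $p\to\infty$ [KW24]. We beat this by combining the threshold rule of [SW25] with a randomly shifted geometric grid, a standard device [CK06]. No extra speed is used.

Let $b=3/2$, draw $U$ uniformly from $[0,1)$, and let $G=\{b^{U+i}:i\in\mathbb Z\}$. Let $C_j$ be the optimal completion time of $\tau_1,\dots,\tau_j$, and let $d_j=t_j+\sigma_j$.

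**Scheduler A.1.**

- Parallelize $\tau_j$ if $[C_j,d_j)$ contains at least two points of $G$. Otherwise serialize it.
- Give processors first to the serial tasks with the most remaining work, with ties sharing equally. Give any remaining processors to parallel tasks.

**Theorem A.2.** *For every $p$, Scheduler A.1 is $1.99$-competitive for completion time in the SPDP.*

*Proof.* Let $y$ and $C$ be the optimal and online completion times. Let $g$ be the largest grid point less than $y$, and put $X=b^2g$. Since $C_j\le y\le bg$, every serialized task has $d_j\le X$. We will show
$$C\le\max(9g/4,\ y+6g/5). \tag{10}$$

As observed in [SW25], whenever a processor is idle, every alive task is serial and has run at full rate since arrival. Indeed, if a serial task is ever slowed, then $p$ others have at least as much remaining work, and this remains true until it finishes.

Let $T$ be the supremum of the times before $C$ with an idle processor, or $0$ if there are none. If $T=C$, then $C\le X$ and (10) holds. Otherwise $T=0$ or a task arrives at $T$, so $T\le y$. Let $S$ be the set of tasks that arrive before $T$ and are unfinished at $T$. Define
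$$A=\frac1p\sum_{j\in S}(T-t_j),\qquad z=\frac1p\sum_{j\in S}\min(\sigma_j,\ \text{work of }\mathsf{opt}\text{ on }\tau_j\text{ before }T).$$
Note that $z\le T$.

Let $E$ be the total size of the tasks that arrive at or after $T$, are parallelized by us, and are serialized by $\mathsf{opt}$. All our processors are busy on $(T,C)$. Comparing the work that the two schedules perform after $T$ gives
$$C\le y+z-A+E.$$

Put $g_i=gb^{-1-2i}$ for $i\ge0$. Each task counted in $E$ has $d_j\le y\le bg$, so $d_j\in(g_i,b^2g_i]$ for some $i$. Since we parallelized it, $C_j\le g_i$. The optimal schedule for the prefix ending with the last task of group $i$ thus finishes by time $g_i$, and must parallelize the whole group. Hence $E\le\sum_i(g_i-T)^+$.

**Case 1: $T\le g_0$.** Then $z+E\le\sum_ig_i=6g/5$.

**Case 2: $T>g_0$.** Then $E=0$. For $r\in[T-z,T]$, the tasks of $S$ that arrive by time $r$ have total serial work at least $p(z-T+r)$, since $\mathsf{opt}$ does at most $p(T-r)$ work on the others before $T$. Each of these tasks has $\sigma_j\le X$, and we are running all of them at time $r$. Integrating over $r$ gives $A\ge z^2/(2X)$. So $z-A\le X/2<6g/5$.

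This proves (10). The ratio $g/y$ has density $1/(r\ln b)$ on $[2/3,1)$, and the two terms of (10) agree when $g/y=20/21$. Therefore
$$\frac{\mathbb E\,C}{y}\le\frac1{\ln(3/2)}\int_{2/3}^1\max\Big(\frac{9r}4,\ 1+\frac{6r}5\Big)\frac{dr}r=\frac{\ln(10/7)+9/20}{\ln(3/2)}<1.99.\qquad∎$$
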